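\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\I{{\mathcal{I}}}
\def\B{{\mathcal{B}}}
\def\T{{\mathcal{T}}}
\def\intgraph{{\widetilde{\mathcal{I}}}}
\def\berbond{{\widetilde{\mathcal{B}}}}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that random interlacements\\ with small noise percolate in slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\'ath and Sapozhnikov proved that, in every dimension $d\geq 3$ and at every level $u>0$,
the random interlacement percolates in a thick two-dimensional slab, even after a small
fraction of its vertices or edges is deleted independently. Their proof rests on a local
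uniqueness theorem for the interlacement graph and on Sznitman's decoupling inequalities.

We give a short proof which uses neither. It needs only the definition of the interlacement
as a Poisson process, classical random walk estimates and planar duality. The main step bounds
the probability that many well-separated vertices are all dead ends, by conditioning once on
the trajectories that visit them. We also recover the transience of the interlacement graph
with i.i.d.\ resistances.
\end{abstract}

\section{Introduction}

The random interlacement at level $u$, constructed by Sznitman in \cite{Sz10}, is the trace of
a Poisson cloud of doubly infinite random walk trajectories in $\Z^d$, $d\geq 3$. It percolates
for the trivial reason that each trajectory is infinite. R\'ath and Sapozhnikov \cite{RS13}
showed that it does so robustly: however small $u$ is, an infinite component survives both the
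restriction to a thick slab and a weak independent thinning. The difficulty lies in the
correlations. A cube of side $n$ is missed with probability at least $e^{-Cun^{d-2}}$, so the
interlacement dominates no Bernoulli percolation of positive density.

The proof in \cite{RS13} has two substantial inputs. The first is local uniqueness
\cite{RS11}: with high probability, all the occupied vertices of a box are connected to each
other within a slightly larger box. The second is the decoupling inequalities of \cite{Sz12},
which compare monotone events at different levels $u$. Since local uniqueness is not monotone,
it is replaced by a pair of monotone events concerning densities, and these are controlled with
the help of the ergodic theorem. Both inputs have since been sharpened, see \cite{CP,DPR,Pr}
for the first and \cite{PT} for the second, but we know of no proof of the slab theorem that
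dispenses with them.

In this paper we give such a proof. It works at the single level $u$, treats all dimensions
alike, and does not require any event to be monotone.

\subsection{The model}

Let $P_x$ be the law of simple random walk $X$ on $\Z^d$, $d\geq 3$, started from $x$. For a
finite set $K\subset\Z^d$ and $x\in K$, put
\[
 e_K(x)=P_x[X(t)\notin K\text{ for all }t\geq 1],\qquad \capa(K)=\sum_{x\in K}e_K(x).
\]
Note that $\capa(K)\leq |K|$. Let $W^*$ be the space of doubly infinite nearest-neighbor
trajectories that visit each vertex finitely often, taken modulo time-shift, and let $W^*_K$
consist of those that visit $K$. For $w\in W_K^*$, let $w^K=(w^K(t))_{t\geq 0}$ be the part of
$w$ from its first visit to $K$ onwards. The interlacement intensity measure $\nu$ of
\cite[Theorem~1.1]{Sz10} is a $\sigma$-finite, translation invariant measure on $W^*$ which
satisfies
\begin{equation}\label{eq:nu}
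 \nu\big[w\in W_K^*\,:\,w^K\in\cdot\,\big]=\sum_{x\in K}e_K(x)P_x[\,\cdot\,]
 \qquad\text{for all finite }K\subset\Z^d .
\end{equation}
In particular, $\nu[W_K^*]=\capa(K)$.

Let $\mu$ be a Poisson point process on $W^*$ with intensity $u\nu$. The \emph{random
interlacement} $\I^u$ and the \emph{random interlacement graph} $\intgraph^u$ consist,
respectively, of the vertices and of the edges used by the trajectories of $\mu$. Thus
\begin{equation}\label{eq:void}
 \PP[\I^u\cap K=\emptyset]=e^{-u\capa(K)} .
\end{equation}

\section{Main results}

Declare each vertex and each edge of $\Z^d$ \emph{open} with probability $p$ and \emph{closed}
otherwise, independently of each other and of $\mu$. Write $\B^p$ for the set of open vertices
and $\berbond^p$ for the set of open edges. Our aim is a new proof of the following theorem,
which is \cite[Theorem~1]{RS13}.

\begin{theorem}\label{thm:slabs}
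For every $d\geq 3$ and $u>0$ one can find $p<1$ and $R\geq 1$ with the following property.
Almost surely, the restrictions of $\I^u\cap\B^p$ and of $\intgraph^u\cap\berbond^p$ to the slab
$\Z^2\times[0,R)^{d-2}$ each have an infinite connected component.
\end{theorem}

In particular, $\I^u$ still percolates if the state of each vertex is flipped independently with
probability at most $1-p$. The same estimates yield \cite[Theorem~2]{RS13}, which we state next.
(The results of \cite{RS13} on the vacant set $\Z^d\setminus\I^u$ are a separate matter and are
not discussed here.)

\begin{theorem}\label{thm:transience}
Let $d\geq 3$ and $u>0$. Give the edges i.i.d.\ resistances with values in $(0,\infty)$,
independent of $\mu$. Almost surely, every vertex of $\I^u$ has finite effective resistance to
infinity in $\intgraph^u$.
\end{theorem}

The proof of Theorem~\ref{thm:slabs} is based on two observations. The first is that, to build
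an infinite path, one does not need the occupied vertices of a box to be connected to each
other. It is enough that each of them is connected locally to \emph{some} vertex of each
neighboring box. We call an occupied vertex for which this fails a dead end.

The second is that being a dead end is a property of a single vertex, which tells us what to
condition on. Fix $N$ vertices in well-separated boxes of size $L$, and reveal the trajectories
that visit them. If all $N$ vertices are occupied, this reveals a path of diameter at least $L$
from each of them, and these paths together have capacity at least $cNL/\log L$. By
\eqref{eq:nu}, the trajectories that hit one of the paths and continue to the neighboring boxes
have $\nu$-measure at least $c'NL/\log L$. The conditioning has used up $\nu$-measure at most
$N$. So all $N$ vertices are dead ends with probability at most $\exp(-uN(c'L/\log L-1))$, which
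easily pays for the choice of one vertex in each box. This computation, Lemma~\ref{l:deadends},
replaces both local uniqueness and decoupling.

The remaining ideas are borrowed. We pass from well-separated boxes to paths of boxes by a union
bound over embedded binary trees. Such embeddings appear in \cite{Sz12}, and R\'ath \cite{Ra}
combined them with capacity estimates to give a short proof of the phase transition of the
vacant set. His paper is the closest to ours in method, and Lemmas~\ref{l:capacity} and
\ref{l:trees} are variants of his estimates. That a set of large capacity is hit by many further
trajectories is the mechanism behind \cite{RS11,RS12}. It is also used to advance from box to
box in the exploration arguments of \cite{RR,CZ,BCLRZ} for Poisson clouds of finite
trajectories. What is new here, to our knowledge, is the use of dead ends together with the
joint estimate of Lemma~\ref{l:deadends}.

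Section~\ref{sec:notation} collects three facts about random walk. In Section~\ref{sec:seed} we
define bad boxes and bound the probability that many well-separated boxes are bad. In
Section~\ref{sec:clusters} we deduce that clusters of bad boxes are small. The theorems are
proved in Section~\ref{sec:proofs}.

\section{Notation and known results}\label{sec:notation}

\subsection{Notation}

We write $|x|$ for the $l^\infty$-norm of $x\in\Z^d$, and $B(x,r)=\{y\in\Z^d:|y-x|\leq r\}$.
The relation $z\sim z'$ means that $z$ and $z'$ are nearest neighbors. A \emph{path} makes
nearest-neighbor steps, and a \emph{$*$-path} makes steps of $l^\infty$-length one. An edge lies
in a set if both its endpoints do. The constants $c,C,c_0,\kappa$ are positive and finite, and
depend only on $d$; the values of $c$ and $C$ may vary.

Given an integer $L\geq 2$, we attach to each $z\in\Z^d$ the boxes
\[
 B_z=B(Lz,L)\qquad\text{and}\qquad U_z=B(Lz,3L).
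\]
A finite non-empty set $T\subset\Z^d$ is \emph{sparse} if
\begin{equation}\label{eq:sparse}
 \sum_{z'\in T\setminus\{z\}}\frac1{|z-z'|}\leq\frac19\qquad\text{for all }z\in T .
\end{equation}
Non-empty subsets of a sparse set are sparse. Distinct points of a sparse set $T$ are at
distance at least $9$, so the boxes $U_z$, $z\in T$, are disjoint.

\subsection{Random walk estimates}

The Green function $g$ of simple random walk is symmetric, and by \cite[Theorem~1.5.4]{La},
\begin{equation}\label{eq:green}
 g(x,y)\leq C(1+|x-y|)^{2-d}\leq \frac{C}{1+|x-y|}.
\end{equation}
If $A$ is finite and $x\in A$, a decomposition according to the last visit to $A$ gives
$\sum_{y\in A}g(x,y)e_A(y)=1$. Summing over $x\in A$, we get
\begin{equation}\label{eq:capbound}
 |A|\leq\capa(A)\,\max_{y\in A}\sum_{x\in A}g(x,y).
\end{equation}

Call a path a \emph{$z$-tour} if it visits each of the $2d$ boxes $B_{z'}$, $z'\sim z$, before
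leaving $U_z$. There is $\kappa\in(0,1)$ such that, for all $L\geq 2$ and $z\in\Z^d$,
\begin{equation}\label{eq:tour}
 P_y[X\text{ is a $z$-tour}]\geq\kappa\qquad\text{for all }y\in B(Lz,2L).
\end{equation}
Indeed, fix $z'\sim z$. By Donsker's theorem, with probability at least $c$ the walk stays,
during the time interval $[0,L^2]$, within distance $L$ of a point moving at constant speed from
$y$ to $Lz'$. This holds for all large $L$, uniformly in $y$, because the vectors $(Lz'-y)/L$
are bounded. In that case the walk visits $B_{z'}$ before leaving $U_z$. For the finitely many
remaining values of $L$, the latter event clearly has positive probability too. Since
$B_{z'}\subset B(Lz,2L)$, the strong Markov property lets us visit the $2d$ boxes one after
another, and \eqref{eq:tour} follows.

\section{Seed events}\label{sec:seed}

\begin{definition}\label{def:good}
Let $z\in\Z^d$. A vertex $x\in B_z$ is a \emph{dead end for $z$} if $x\in\I^u$ and, for some
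$z'\sim z$, there is no path from $x$ to $B_{z'}$ in $\intgraph^u\cap U_z$. We say that $z$ is
\emph{bad} if at least one of the events
\begin{align*}
 D_z&=\{B_z\text{ contains a dead end for }z\},\\
 E_z&=\{\I^u\cap B_z=\emptyset\},\\
 F_z&=\{U_z\text{ contains a closed vertex or a closed edge}\}
\end{align*}
occurs, and that $z$ is \emph{good} otherwise.
\end{definition}

\begin{lemma}\label{l:lift}
Let $z_0,z_1,\ldots$ be an unbounded path of good vertices. Then $\I^u\cap B_{z_0}$ is not
empty, and each of its vertices is the start of an infinite self-avoiding path in $\intgraph^u$
whose vertices and edges are all open, and each of whose edges lies in some $U_{z_i}$.
\end{lemma}

\begin{proof}
The first claim holds because $E_{z_0}$ does not occur. Let $x_0\in\I^u\cap B_{z_0}$. Given
$x_i\in\I^u\cap B_{z_i}$, which is not a dead end for $z_i$, we can join it in
$\intgraph^u\cap U_{z_i}$ to some $x_{i+1}\in\I^u\cap B_{z_{i+1}}$. Everything in $U_{z_i}$ is
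open. The union of these paths is connected and unbounded, so it contains an infinite
self-avoiding path from $x_0$.
\end{proof}

We now show that a sparse set is unlikely to consist of bad vertices only.

\begin{lemma}\label{l:capacity}
Let $T$ be sparse. For each $z\in T$, let $x_z\in B_z$, and let $A_z$ be a set of $L$ vertices,
one at each of the distances $1,\ldots,L$ from $x_z$. Then
\[
 \capa\Big(\bigcup_{z\in T}A_z\Big)\geq c_0\,|T|\,\frac{L}{\log L}.
\]
\end{lemma}

\begin{proof}
The vertices of $A_z$ at distances $i$ and $j$ from $x_z$ are at least $|i-j|$ apart. Since
$A_z\subset B(Lz,2L)$, for distinct $z,z'\in T$ the sets $A_z$ and $A_{z'}$ are at least
$L(|z-z'|-4)\geq L|z-z'|/2$ apart. Hence $A=\bigcup_zA_z$ has $|T|L$ elements, and
\eqref{eq:green} and \eqref{eq:sparse} give, for $y\in A_z$,
\[
 \sum_{x\in A}g(x,y)\leq 2\sum_{k=0}^{L-1}\frac{C}{1+k}
 +\sum_{z'\in T\setminus\{z\}}L\cdot\frac{2C}{L|z-z'|}\leq C\log L .
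\]
Now apply \eqref{eq:capbound}.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{l:deadends}
Let $T$ be sparse, and fix $x_z\in B_z$ for each $z\in T$. Then
\[
 \PP\big[x_z\text{ is a dead end for }z,\text{ for all }z\in T\big]
 \leq\exp\Big(-u|T|\Big(\frac{\kappa c_0L}{\log L}-1\Big)\Big).
\]
\end{lemma}

\begin{proof}
Put $K=\{x_z:z\in T\}$. Let $\mu'$ and $\mu''$ be the restrictions of $\mu$ to $W_K^*$ and to
its complement. They are independent Poisson processes. We condition on $\mu'$, and may assume
that its trajectories visit every $x_z$, since otherwise the event in question does not occur.

For each $z\in T$, choose a trajectory of $\mu'$ through $x_z$ by some fixed measurable rule.
Follow it from its first visit to $x_z$ until it reaches distance $L$ from $x_z$, and let $A_z$
consist of the first vertices of this piece at distances $1,\ldots,L$ from $x_z$. Then
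$A_z\subset B(Lz,2L)$, and
\begin{equation}\label{eq:attached}
 \text{every vertex of $A_z$ is connected to $x_z$ in $\intgraph^u\cap U_z$.}
\end{equation}
Let $A=\bigcup_zA_z$, and let $\Gamma$ be the set of all $w\in W_A^*$ such that, for some
$z\in T$, the path $w^A$ starts in $A_z$ and is a $z$-tour. The sets $A$ and $\Gamma$ are
determined by $\mu'$. By \eqref{eq:nu} and \eqref{eq:tour},
\[
 \nu[\Gamma]=\sum_{z\in T}\sum_{y\in A_z}e_A(y)\,P_y[X\text{ is a $z$-tour}]\geq\kappa\capa(A).
\]
Since $\nu[W_K^*]=\capa(K)\leq|T|$, Lemma~\ref{l:capacity} yields
\begin{equation}\label{eq:fresh}
 \nu[\Gamma\setminus W_K^*]\geq|T|\Big(\frac{\kappa c_0L}{\log L}-1\Big).
\end{equation}

Suppose that $\mu''$ has a trajectory in $\Gamma$. Then, for some $z\in T$, a vertex of $A_z$ is
connected in $\intgraph^u\cap U_z$ to every $B_{z'}$ with $z'\sim z$. By \eqref{eq:attached},
$x_z$ is not a dead end for $z$. Hence the event in the lemma requires that $\mu''$ has no
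trajectory in $\Gamma$. Given $\mu'$, this has probability
$\exp(-u\nu[\Gamma\setminus W_K^*])$, and \eqref{eq:fresh} completes the proof.
\end{proof}

\begin{corollary}\label{cor:sparse}
For all $u>0$ and $\delta\in(0,1)$, there are $L\geq 2$ and $p<1$ such that
\[
 \PP[\text{all }z\in T\text{ are bad}]\leq\delta^{|T|}\qquad\text{for every sparse set }T.
\]
\end{corollary}

\begin{proof}
Let $\beta=(\delta/6)^3$. Choose first $L$ and then $p<1$ so that
\begin{equation}\label{eq:choice}
 (2L+1)^d\exp\Big(-u\Big(\frac{\kappa c_0L}{\log L}-1\Big)\Big)\leq\beta,
 \qquad (d+1)(6L+1)^d(1-p)\leq\beta .
\end{equation}
For a sparse set $S$, each of the events $\bigcap_{z\in S}D_z$, $\bigcap_{z\in S}E_z$ and
$\bigcap_{z\in S}F_z$ then has probability at most $\beta^{|S|}$. For the first, sum the bound
of Lemma~\ref{l:deadends} over the $(2L+1)^{d|S|}$ choices of $(x_z)_{z\in S}$. For the second,
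use \eqref{eq:void} and Lemma~\ref{l:capacity} with $x_z=Lz$, in which case $A_z\subset B_z$.
For the third, note that the boxes $U_z$, $z\in S$, are disjoint, and that each has at most
$(d+1)(6L+1)^d$ vertices and edges in total.

If all of $T$ is bad, then one of these three events occurs for some $S\subseteq T$ with
$|S|\geq|T|/3$. The probability of this is at most
$3\cdot2^{|T|}\beta^{|T|/3}\leq\delta^{|T|}$.
\end{proof}

\section{Clusters of bad boxes are small}\label{sec:clusters}

Every long $*$-path contains a large sparse set, which can be taken from a list of only
exponential length. The following is a rooted version of the tree embeddings of
\cite{Sz12,Ra}.

\begin{lemma}\label{l:trees}
For all $n\geq 0$ and $z\in\Z^d$, there is a family $\T_n(z)$ of at most $(60^{2d})^{2^n}$
sparse sets, each of size $2^n$, such that every $*$-path from $z$ to a vertex at distance at
least $2\cdot20^n$ from $z$ contains a member of $\T_n(z)$.
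\end{lemma}

\begin{proof}
Let $\T_0(z)=\{\{z\}\}$, and for $n\geq 1$ let
\[
 \T_n(z)=\big\{T\cup T'\,:\,T\in\T_{n-1}(z),\ T'\in\T_{n-1}(z'),\ |z'-z|=20^n\big\}.
\]
We check each property by induction on $n$.

Members of $\T_n(z)$ lie in $B(z,2\cdot20^n)$, since $20^n+2\cdot20^{n-1}\leq2\cdot20^n$. So the
sets $T$ and $T'$ above are at least $20^n-4\cdot20^{n-1}\geq20^n/2$ apart. Thus
$|T\cup T'|=2^n$, and the $n$-th step increases each sum in \eqref{eq:sparse} by at most
$2^{n-1}\cdot2/20^n=10^{-n}$. As $\sum_{n\geq1}10^{-n}=1/9$, all the sets are sparse.

The number $t_n=|\T_n(z)|$ satisfies $t_0=1$ and
$t_n\leq(2\cdot20^n+1)^dt_{n-1}^2\leq60^{dn}t_{n-1}^2$. Therefore
$2^{-n}\log t_n\leq d\log60\sum_{k\geq1}k2^{-k}=2d\log60$.

Finally, a $*$-path as in the statement visits some $z'$ with $|z'-z|=20^n$, and it ends at
distance at least $20^n\geq2\cdot20^{n-1}$ from both $z$ and $z'$. So it contains a member of
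$\T_{n-1}(z)$ and a member of $\T_{n-1}(z')$.
\end{proof}

Let $\rho(z)$ be the supremum of $|z'-z|$ over all $z'$ joined to $z$ by a $*$-path of bad
vertices, with $\rho(z)=0$ if $z$ is good.

\begin{lemma}\label{l:badpaths}
For every $u>0$, there are $L\geq2$ and $p<1$ such that
\begin{equation}\label{eq:badpaths}
 \PP[\rho(z)\geq k]\leq Ce^{-k^c}\qquad\text{for all }z\in\Z^d\text{ and }k\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:sparse} with $\delta=60^{-2d}/2$. A union bound over $\T_n(z)$ gives
\[
 \PP[\rho(z)\geq2\cdot20^n]\leq(60^{2d}\delta)^{2^n}=2^{-2^n}.
\]
For $k\geq2$, use the largest $n$ with $2\cdot20^n\leq k$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:slabs} and \ref{thm:transience}}\label{sec:proofs}

Throughout this section, $L$ and $p$ are as in Lemma~\ref{l:badpaths}.

\begin{proof}[Proof of Theorem~\ref{thm:slabs}]
Suppose that the plane $\Z^2\times\{0\}^{d-2}$ contains no unbounded path of good vertices. By
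planar duality (see \cite[Section~3.1]{Gr}), every square centered at the origin is then
surrounded in this plane by a $*$-circuit of bad vertices. Such a circuit meets both halves of
the first coordinate axis. Hence $\rho((k,0,\ldots,0))\geq k$ for infinitely many $k\geq 1$. By
\eqref{eq:badpaths} and the Borel--Cantelli lemma, this has probability zero.

So, almost surely, the plane contains an unbounded path of good vertices. Lemma~\ref{l:lift}
turns it into an infinite self-avoiding path in $\Z^2\times[-3L,3L]^{d-2}$ whose vertices belong
to $\I^u\cap\B^p$ and whose edges belong to $\intgraph^u\cap\berbond^p$. By translation
invariance, the theorem holds with $R=6L+1$.
\end{proof}

\begin{remark}
The only conditions on $L$ and $p$ are those in \eqref{eq:choice}, where $\beta$ depends only on
$d$. For $u\leq1/2$, one can therefore take $R\leq Cu^{-1}\log^2(1/u)$ and $p=1-cR^{-d}$.
\end{remark}

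For Theorem~\ref{thm:transience} we use three more known facts, none of which was needed above.
\begin{itemize}
\item[(a)] If a random infinite self-avoiding path $\gamma$ from $x$, with law $Q$, satisfies
$\sum_er_e\,Q[e\in\gamma]^2<\infty$ in a network with resistances $r_e$, then $x$ has finite
effective resistance to infinity. This is the method of random paths, see
\cite[Chapter~2]{LP}.
\item[(b)] For a finite $*$-connected set $S\subset\Z^d$, let $\partial S$ be the set of
vertices at $l^\infty$-distance one from $S$ that are joined to infinity by a path avoiding $S$.
Then $\partial S$ is nearest-neighbor connected. This is due to Kesten; see \cite{Ti} for a
short proof.
\item[(c)] Almost surely, any two vertices of $\I^u$ are connected in $\intgraph^u$, see
\cite{Sz10,RS12}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:transience}]
As in \cite{RS11,RS13}, we follow a ray with a random direction. Choose $M$ so that the
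resistances satisfy $\PP[r_e\leq M]\geq p$. We now call an edge open if $r_e\leq M$, and call
all vertices open. The bound on the events $F_z$ in Corollary~\ref{cor:sparse} is unaffected.
So \eqref{eq:badpaths} still holds, and almost surely there is an unbounded path of good
vertices.

For $z_0\in\Z^d$, pick a ray from $z_0$ with uniformly distributed direction, and an infinite
self-avoiding path $\pi$ from $z_0$ that stays within distance $C$ of this ray. Write $Q$ for
the law of $\pi$. Then $q(z):=Q[z\in\pi]\leq C(1+|z-z_0|)^{1-d}$, so $\sum_zq(z)^2<\infty$. Put
\[
 f(y)=\sum_{v\in\Z^d}q(y-v)\,\mathbf 1\{\rho(y-v)\geq|v|-1\}.
\]
By Minkowski's inequality and \eqref{eq:badpaths},
\[
 \Big(\mathbb E\sum_yf(y)^2\Big)^{1/2}
 \leq\Big(\sum_zq(z)^2\Big)^{1/2}\sum_v\sup_z\PP[\rho(z)\geq|v|-1]^{1/2}<\infty .
\]
Thus, almost surely, all $\rho(z)$ are finite and $\sum_yf(y)^2<\infty$ for every choice of
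$z_0$. Fix such a configuration, a vertex $z_0$ that starts an unbounded path of good vertices,
and $x_0\in\I^u\cap B_{z_0}$.

We reroute $\pi$ around the bad vertices. Suppose that we have reached $\pi(i)$ from $z_0$
through good vertices, and that $\pi(i+1)$ is bad. Let $S$ be the $*$-connected component of bad
vertices containing $\pi(i+1)$, and let $\pi(j)$ be the last vertex of $\pi$ in $S$. Both
$\pi(i)$ and $\pi(j+1)$ belong to $\partial S$: the first is joined to infinity off $S$ through
$z_0$, and the second along $\pi$. The vertices of $\partial S$ are good and lie within distance
$\rho(\pi(i+1))+1$ of $\pi(i+1)$. Using (b), go from $\pi(i)$ to $\pi(j+1)$ inside $\partial S$,
and continue along $\pi$. The result is an unbounded path $\pi'$ of good vertices with
$Q[y\in\pi']\leq f(y)$ for all $y$.

Apply Lemma~\ref{l:lift} to $\pi'$, making all choices by a fixed measurable rule. We obtain an
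infinite self-avoiding path $\gamma$ from $x_0$ in $\intgraph^u$ whose edges have resistance at
most $M$, and $Q[e\in\gamma]\leq\sum_{y:\,e\subset U_y}f(y)$. Each edge lies in at most $7^d$ of
the boxes $U_y$, so by the Cauchy--Schwarz inequality,
\[
 \sum_er_e\,Q[e\in\gamma]^2\leq M\,7^d\,d(6L+1)^d\sum_yf(y)^2<\infty .
\]
By (a), the effective resistance from $x_0$ to infinity is finite. By (c), the same is true for
every vertex of $\I^u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLRZ} Y. Bi, Z. Cai, X. Li, B. R\'ath and Y. Zhang. Asymptotics for the percolation
threshold of finitary random interlacements in four and higher dimensions. arXiv:2510.14734.

\bibitem{CZ} Z. Cai and Y. Zhang. On the exact orders of critical value in finitary random
interlacements. arXiv:2112.01136.

\bibitem{CP} J. \v{C}ern\'y and S. Popov. On the internal distance in the interlacement set.
\emph{Electron. J. Probab.} \textbf{17} (2012).

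\bibitem{DPR} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. Critical exponents for a percolation
model on transient graphs. \emph{Invent. Math.} \textbf{232} (2023). arXiv:2101.05801.

\bibitem{Gr} G. Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem{La} G. F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge
University Press, 2016.

\bibitem{PT} S. Popov and A. Teixeira. Soft local times and decoupling of random interlacements.
\emph{J. Eur. Math. Soc.} \textbf{17} (2015). arXiv:1212.1605.

\bibitem{Pr} A. Pr\'evost. First passage percolation, local uniqueness for interlacements and
capacity of random walk. arXiv:2309.03880.

\bibitem{Ra} B. R\'ath. A short proof of the phase transition for the vacant set of random
interlacements. \emph{Electron. Commun. Probab.} \textbf{20} (2015). arXiv:1407.8460.

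\bibitem{RR} B. R\'ath and S. Rokob. Percolation of worms. arXiv:2107.03259.

\bibitem{RS11} B. R\'ath and A. Sapozhnikov. On the transience of random interlacements.
\emph{Electron. Commun. Probab.} \textbf{16} (2011), 379--391.

\bibitem{RS12} B. R\'ath and A. Sapozhnikov. Connectivity properties of random interlacement and
intersection of random walks. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{9} (2012),
67--83.

\bibitem{RS13} B. R\'ath and A. Sapozhnikov. The effect of small quenched noise on connectivity
properties of random interlacements. \emph{Electron. J. Probab.} \textbf{18} (2013), no.~4,
1--20. arXiv:1109.5086.

\bibitem{Sz10} A.-S. Sznitman. Vacant set of random interlacements and percolation.
\emph{Ann. of Math.} \textbf{171} (2010), 2039--2087.

\bibitem{Sz12} A.-S. Sznitman. Decoupling inequalities and interlacement percolation on
$G\times\Z$. \emph{Invent. Math.} \textbf{187} (2012), 645--706.

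\bibitem{Ti} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.}
\textbf{141} (2013), 475--480. arXiv:0711.1713.

\end{thebibliography}

\end{document}
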